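\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\CC{{\mathbb C}}
\def\PP{{\mathbb P}}
\def\bM{\overline{M}}
\def\bH{\overline{H}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\bf Remark}

\begin{document}

\title[A Hurwitz Divisor in Even Genus]
{A Short Calculation of the Class of a Hurwitz Divisor in Even Genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of van der Geer and Kouvidakis for the
class of the divisor $D_2$ of curves of genus $2k$ having a map of degree
$k+1$ to $\PP^1$ with two ramification points in one fibre. We deduce it from
the Harris--Mumford formula in genus $2k+1$, and we show by an infinitesimal
argument that a general curve of $D_2$ has only one such map.
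\end{abstract}
\maketitle

\section{Introduction}
Covers of the projective line with special branching are a classical source of
divisors on the moduli space $\bM_g$ of stable complex curves. In odd genus
Harris and Mumford \cite{HMu} found the class of the divisor of curves of
non-maximal gonality. In even genus $g=2k$ a general curve has
$$
N=\frac1k\binom{2k}{k+1}
$$
pencils of degree $k+1$, all simply branched, and one obtains divisors by
letting two branch points of such a pencil come together. The case of a triple
ramification point leads to the divisor $D_3$ treated by Harris \cite{H}.
The other case is that of a map of \emph{type $(2,2)$}, that is, a map of degree
$k+1$ with $6k$ simple ramification points and $6k-1$ branch points. Let $D_2$
be the closure in $\bM_g$ of the locus of smooth curves having such a map,
with its reduced structure.

We use rational divisor classes on the stack $\bM_g$ and write $\lambda$ for
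the Hodge class and $\delta_0,\ldots,\delta_k$ for the classes of the boundary
divisors $\Delta_0,\ldots,\Delta_k$. The following theorem is due to van der
Geer and Kouvidakis \cite{GK1}.

\begin{theorem}\label{main}
For $g=2k\geq2$ we have $[D_2]=c_\lambda\lambda+\sum_{j=0}^kc_j\delta_j$, where
$$
c_\lambda=6N\,\frac{6k-1}{2k-1}(k-2)(k+3),\qquad
c_0=-\frac{2N}{2k-1}(k-2)(3k^2+4k-1),
$$
$$
c_j=-3N\,\frac{j(2k-j)}{2k-1}(6k^2-4k-7)+\frac92\,j(2k-j)\,\alpha(k,j)
\qquad(1\leq j\leq k),
$$
and
$$
\alpha(k,j)=
\begin{cases}
\displaystyle\frac{j(2k-j)+k}{k(k+1)}\binom{j}{[j/2]}\binom{2k-j}{k-[j/2]}
&\text{if $j$ is even,}\\[3ex]
\displaystyle\frac{(j+1)(2k-j)}{k(k+1)}\binom{j+1}{1+[j/2]}
\binom{2k-j-1}{k-1-[j/2]}&\text{if $j$ is odd.}
\end{cases}
\end{theorem}

The only earlier proof known to us is the one in \cite{GK1}. It pushes forward
the formula of Kokotov, Korotkin and Zograf \cite{KKZ} for the Hodge class on
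the Hurwitz space, later proved algebraically in \cite{GK2}, and substitutes
Harris's class of $D_3$. Its longest part determines the degrees of the relevant
boundary divisors over $D_2$ and $D_3$. That part uses trace curves, irreducibility
theorems for these divisors, enumerative formulas for pencils in genus $2k-1$,
and a degeneration to $\Delta_0$ with an analysis of multiplicities.

We keep from \cite{GK1} the plan of pushing forward a relation on the Hurwitz
space, and make two changes. First, the degree over $D_2$ is found on a smooth
curve, by counting the zeros of a quadratic differential and applying
Riemann--Roch (Section~\ref{sec:unique}). This replaces the whole part just
described. Secondly, we eliminate $D_3$ in favour of the divisor $R$ swept out
in $\bM_{g,1}$ by the ramification points. Attaching an elliptic tail turns $R$
into a pull-back of the Harris--Mumford divisor, and no multiplicity has to be
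determined because the degree of $R$ over $\bM_g$ fixes the scalar
(Section~\ref{sec:ram}). No result of \cite{H}, \cite{KKZ} or \cite{GK1} is
assumed. Harris's expression for $[D_3]$ comes out as a by-product.

Several ingredients are borrowed. The list of boundary divisors and the three
sums in Section~\ref{sec:bdry} occur in \cite{GK1}; we prove them directly.
Relation \eqref{hodge} is derived as in \cite{GK2}. The second step of
Section~\ref{sec:unique} adapts the method of Arbarello and Cornalba
\cite{AC1,AC2} for bounding families of curves with two pencils or with cusps.
Conormal quadratic differentials of pencils are also used, for another purpose,
in \cite[\S8]{W}. The class of $R$ is known by other methods, see
\cite[Thm.~4.5]{L} and \cite{FT}, and related push-forward formulas are in
\cite{Kh}.

If $k\leq2$ then $D_2$ is empty, since a map of type $(2,2)$ has degree at
least~$4$. The coefficients above vanish for $k=2$, and for $k=1$ they give
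$-12(10\lambda-\delta_0-2\delta_1)$, which is zero by the standard relation on
$\bM_2$. From now on we assume $k\geq3$.

\section{The Hurwitz Space}\label{sec:hur}
Put $d=k+1$ and $b=6k=3g$. Let $\bH$ be the stack of admissible covers
$f:X\to P$ of genus $g$ and degree $d$ with $b$ ordered simple branch points,
see \cite[\S4]{HMu} and \cite[\S4]{ACV}. It is proper of dimension $b-3=3g-3$.
It is irreducible by the theorem of Clebsch and Hurwitz. (The ordering does no
harm: the cubes of the standard braids fix Clebsch's normal form
$(12),\ldots,(12),(13),(13),\ldots,(1d),(1d)$ and generate all permutations of
the branch points.) The marked target and the stable model of the source
define maps
$$
q:\bH\to\bM_{0,b},\qquad \pi:\bH\to\bM_g .
$$
The map $q$ has finite fibres, and $\pi$ has degree $b!\,N$ by Castelnuovo's
count \cite{GH}.

We recall the local structure of $\bH$ from \cite[pp.~61--62]{HMu}. Suppose that
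$P$ has one node, and that the nodes of $X$ have ramification indices
$m_1,\ldots,m_r$. The deformation space of $f$ is then the product of the
deformation spaces of the two pointed components of $P$ with the curve
$$
t=t_1^{m_1}=\cdots=t_r^{m_r},
$$
where $t$ smooths the node of $P$ and $t_l$ smooths the $l$-th node of $X$.
\emph{We always give a boundary component $E$ of $\bH$ the multiplicity
$m_1\cdots m_r$ that it has in the divisor of $t$.} With this convention the
divisor of $t_l$ is $E/m_l$.

We call $E$ \emph{essential} if $\pi(E)$ is a divisor, and we write $\equiv$ for
equality of rational divisor classes modulo the other boundary components.
These are killed by~$\pi_*$.

\section{The Essential Boundary Divisors}\label{sec:bdry}
Let $f:X\to P_1\cup P_2$ be a general member of a boundary component. We regard
the node as the point $\infty$ of each $P_i$. A component of $X$ that contains
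none of the $b$ marked ramification points is unramified over the affine line.
It is therefore a rational tail of degree $1$, and we call it \emph{trivial}.

\begin{proposition}\label{list}
For an essential boundary component, the non-trivial components of $X$ form one
of the following configurations.
\begin{itemize}
\item[$E_0$:] A curve of genus $g-1$ and a rational curve with two marked
ramification points, meeting in two nodes of index $1$.
\item[$E_2$:] A curve of genus $g$ with a map of type $(2,2)$ and two rational
tails, each with one marked ramification point and attached at a node of
index~$2$.
\item[$E_3$:] A curve of genus $g$ and a rational tail with two marked
ramification points, attached at a node of index $3$.
\item[$E_{j,m}$:] Curves of genera $j$ and $g-j$, with $3j$ and $3(g-j)$ marked
ramification points and of degrees $(j+1+m)/2$ and $(g-j+1+m)/2$, meeting in one
node of index $m$. Here $1\leq j\leq k$, $1\leq m\leq j+1$ and $j+m$ is odd.
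\end{itemize}
\end{proposition}

\begin{proof}
Since the component is essential, the stable model of $X$ has at most one node,
and
\begin{itemize}
\item[$(*)$] $f$ cannot move in the boundary while the stable model of $X$ stays
fixed.
\end{itemize}
Let $b_i\geq2$ be the number of marked points on $P_i$. Suppose that several
non-trivial components lie over one $P_i$, say $P_1$. Composing $f$ on one of
them with a small translation does not change $X$, but it changes the moduli of
$P_1$ if $b_1\geq3$. Hence $b_1=2$. There are then two non-trivial components
over $P_1$, each with a single simple branch point in the affine line, so they
are double covers branched at $\infty$. As $b_2\geq3$ there is only one
non-trivial component over $P_2$. It has genus $g$, and degree $d$ by
Riemann--Hurwitz. This is $E_2$.

Otherwise there is exactly one non-trivial component $X_i$ over each $P_i$, of
genus $g_i$ and degree $d_i\geq2$, and we may assume $g_1\leq g_2$. Let $X_1$ and
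$X_2$ meet in $n\geq1$ nodes, of indices $m_1,\ldots,m_n$. All other nodes have
index $1$, so
\begin{equation}\label{RH}
b_i=2g_i-2+2d_i-\sum_{l=1}^n(m_l-1),\qquad \sum_{l=1}^nm_l\leq d_i .
\end{equation}

If $g_1>0$ then $X_1\cup X_2$ is stable, so $n=1$. The pointed curve $P_i$ has
$b_i-2$ moduli, so $(*)$ gives $b_i-2\leq\dim M_{g_i,1}=3g_i-2$. Since
$b_1+b_2=3g$ we get $b_i=3g_i$, and by \eqref{RH} we are in the case $E_{j,m}$
with $j=g_1$.

If $g_1=0$ then $n\leq2$, as otherwise $X_1\cup X_2$ would be stable with at
least three nodes. Thus $X_1$ is contracted in the stable model, and $(*)$
forces $b_1=2$. Now \eqref{RH} gives $d_1+n\leq4$. The cases $(d_1,n)=(2,2)$ and
$(3,1)$ are $E_0$ and $E_3$. In the remaining case $(2,1)$ we have $m_1=1$. Then
$X_2\to P_2$ is unramified over the node, and moving the node along $P_2$
contradicts $(*)$.
\end{proof}

We use the symbols $E_0,E_2,E_3,E_{j,m}$ also for the sums of the essential
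components of each kind. Along $E_0$ the node of the stable model has smoothing
parameter $t_1t_2=t^2$, and along $E_{j,m}$ it has parameter $t_1$ with
$t_1^m=t$. Hence
\begin{equation}\label{delta}
\pi^*\delta_0\equiv2E_0,\qquad
\pi^*\delta_j\equiv\sum_m\frac1mE_{j,m}\quad(j\geq1).
\end{equation}
To describe the push-forward of $E_{j,m}$ we put
$$
a(j,m)=\frac{m}{j+1}\binom{j+1}{(j+1+m)/2},\qquad w_{j,m}=a(j,m)\,a(g-j,m).
$$

\begin{lemma}\label{sums}
For $1\leq j\leq k$, with $m$ running over the values in
Proposition~\ref{list}, we have
$$
\sum_mw_{j,m}=N,\qquad\sum_mm\,w_{j,m}=\alpha(k,j),\qquad
\sum_m(m^2-1)\,w_{j,m}=\frac{3j(g-j)}{g-1}\,N .
$$
\end{lemma}

\begin{proof}
By the reflection principle $a(j,m)$ counts the walks from $1$ to $m$ in the
positive integers with $j$ steps $\pm1$. Cutting the $a(g,1)=N$ walks of length
$g$ from $1$ to $1$ after $j$ steps gives the first identity.

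The other two sums telescope. Put $h=g-j$, $w_m=w_{j,m}$ and
$v_m=\binom{j}{(j+m-1)/2}\binom{h}{(h+m-1)/2}$. Then $v_{j+3}=0$ and
$$
4m^2v_m=(j+1+m)(h+1+m)w_m,\qquad 4m^2v_{m+2}=(j+1-m)(h+1-m)w_m .
$$
For $\phi(x)=(k+1)x^2+jh+k$ and $\chi(x)=x^3-x$ this yields
\begin{align*}
\phi(m-1)v_m-\phi(m+1)v_{m+2}&=k(k+1)\,m\,w_m,\\
\chi(m-1)v_m-\chi(m+1)v_{m+2}&=\tfrac12\bigl((g-1)(m^2-1)-3jh\bigr)w_m .
\end{align*}
The smallest value of $m$ is $1$ for $j$ even and $2$ for $j$ odd. As
$\chi(0)=\chi(1)=0$, the second line sums to zero, which is the third identity.
For $j$ even the first line sums to $\phi(0)v_1=k(k+1)\alpha(k,j)$. For $j$ odd
it sums to
$$
(j+1)(h+1)\binom{j}{\frac{j+1}2}\binom{h}{\frac{h+1}2}
=(j+1)\,h\binom{j+1}{\frac{j+1}2}\binom{h-1}{\frac{h-1}2}
=k(k+1)\alpha(k,j).\qedhere
$$
\end{proof}

\begin{proposition}\label{pushE}
We have $\pi_*E_{j,m}=b!\,m\,w_{j,m}\,\delta_j$.
\end{proposition}

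\begin{proof}
By \cite[Theorem A]{HMu} a general pointed curve of genus $i\geq1$ has $a(i,m)$
pencils of degree $(i+1+m)/2$ with an $m$-fold point at the marked point,
counted with multiplicities. A point of $E_{j,m}$ over a general curve of
$\Delta_j$ is determined by such a pencil on each component and an ordering of
the $b$ ramification points. So the reduced divisor $E_{j,m}/m$ has degree at
most $b!\,w_{j,m}$ over $\Delta_j$. By \eqref{delta} these degrees add up to
$\deg\pi=b!\,N$, and Lemma~\ref{sums} forces equality for every $m$.
\end{proof}

\section{The Degree of $E_2$ over $D_2$}\label{sec:unique}
We first recall the classical formula for the variation of a curve with its
branch points. Let $f_s:C_s\to\PP^1$ be a family of maps with simple
ramification points, and let $v$ be a tangent vector to the base at $s$. There
is a unique meromorphic lift $W$ of $v$ along $C_s$ with $W(f)=0$. It is
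holomorphic where $f_s$ is unramified. Near a ramification point we choose a
fibre coordinate $z$ with $f=\beta(s)+z^2$, and then
\begin{equation}\label{lift}
W=v-\frac{v(\beta)}{2z}\,\frac{\partial}{\partial z}.
\end{equation}
The polar parts of $W$ represent the Kodaira--Spencer class of $v$. Up to a
non-zero constant, the pairing of this class with a quadratic differential,
written locally as $Q(z)\,dz^2$, is therefore the sum of $v(\beta)Q(0)$ over the
ramification points.

\begin{theorem}\label{unique}
A general curve of any component of $D_2$ of dimension $3g-4$ has only one map of
type $(2,2)$ up to automorphisms of $\PP^1$. Moreover $\pi_*E_2=b!\,[D_2]$.
\end{theorem}

\begin{proof}
Suppose that there are two. Then over a small open subset $S$ of the smooth
locus of $D_2$, with $\dim S=3g-4$, the universal family $C_s$ carries two
families $f,f'$ of inequivalent maps of type $(2,2)$. After shrinking $S$ their
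ramification points form sections, any two of which are equal or disjoint.

{\sl Step 1: $f$ and $f'$ have at least $2g$ ramification points in common.}
Let $Q\neq0$ be a quadratic differential on $C_s$ that annihilates the
hyperplane $T_sS$ of $H^1(C_s,T_{C_s})$. Let $x$ be one of the $3g-2$
ramification points of $f_s$ outside the special fibre. If we move the branch
point $f_s(x)$ and fix the others, the map remains of type $(2,2)$, so the curve
remains in $S$. By the formula above $Q$ vanishes at $x$. The same applies to
$f'_s$. Since $Q$ has only $4g-4$ zeros, the two maps share at least
$2(3g-2)-(4g-4)=2g$ ramification points.

{\sl Step 2: this is impossible.}
The monodromy group of $f_s$ is transitive, and it is generated by
transpositions because the loop around the special branch point is redundant.
So it is the full symmetric group, and there is no field strictly between
$\CC(f_s)$ and $\CC(C_s)$. Since $f'_s$ has the same degree as $f_s$ and is not
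equivalent to it, it does not lie in $\CC(f_s)$. Hence $(f_s,f'_s)$ maps $C_s$
birationally onto its image.

Near a common ramification point write $f=\beta(s)+z^2$ and
$f'=\sum_n\gamma_n(s)z^n$, where $\gamma_1=0$. By birationality $f'$ is not even
in $z$. Let $\nu\geq3$ be the least odd index for which $\gamma_\nu$ is not
identically zero. We fix $s\in S$ such that $\gamma_\nu(s)\neq0$ at each of the
common ramification points.

For $v\in T_sS$ choose local holomorphic lifts $V$ of $v$ along $C_s$ and put
$$
\eta_v=V(f)\,df'_s-V(f')\,df_s .
$$
Adding a vertical vector field to $V$ does not change this expression. So
$\eta_v$ is a global section of the line bundle
$\omega_{C_s}\otimes f_s^*T_{\PP^1}\otimes (f'_s)^*T_{\PP^1}$ of degree
$2g-2+4d=4g+2$, and it depends linearly on $v$. It vanishes at the $2g$ points
found in Step~1, so by Riemann--Roch it lies in a fixed space of dimension
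$g+3$. As $g+3<3g-4$, there is a $v\neq0$ with $\eta_v=0$.

For this $v$ the lift $W$ with $W(f)=0$ also satisfies $W(f')=0$. So $W$ can have
poles only at the common ramification points. At such a point $\gamma_{\nu-2}$
vanishes identically, and by \eqref{lift} the coefficient of $z^{\nu-2}$ in
$W(f')$ is $-\nu\gamma_\nu(s)v(\beta)/2$. Hence $v(\beta)=0$, and $W$ is
holomorphic everywhere. Thus the Kodaira--Spencer class of $v$ is zero, which is
absurd since $S$ is a submanifold of $M_g$. This proves the first assertion.

It follows that the fibre of $E_2$ over a general curve of such a component
consists of $b!$ covers, one for each ordering of the ramification points. Each
has four automorphisms, generated by the involutions of the two tails of
degree~$2$, and so counts for $1/4$ on the stack. The multiplicity of $E_2$ is
$2\cdot2=4$. This gives $\pi_*E_2=b!\,[D_2]$.
\end{proof}

\section{The Divisor of Ramification Points}\label{sec:ram}
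Let $p:\bM_{g,1}\to\bM_g$ be the universal curve and $\omega$ the class of its
relative dualizing sheaf. The image of the $i$-th ramification point in the
stable model of $X$ defines a map $\sigma_i:\bH\to\bM_{g,1}$ with
$p\circ\sigma_i=\pi$. All the $\sigma_i$ have the same image, an irreducible
divisor $R$. We put
$$
\tau=\sum_{i=1}^b\sigma_i^*\omega,\qquad
\epsilon=\sum_{j=1}^kj(g-j)\,\delta_j .
$$

Let $B\subset\bM_{g+1}$ be the closure of the locus of smooth curves of genus
$2k+1$ with a $g^1_{k+1}$. By the theorem of Harris and Mumford \cite{HMu}, see
also \cite[Thm.~1]{EH2}, it is a divisor whose class is a positive multiple of
\begin{equation}\label{HM}
(g+4)\lambda-\frac{g+2}6\,\delta_0-\sum_{i=1}^ki(g+1-i)\,\delta_i .
\end{equation}
A curve of compact type in $B$ carries a limit $g^1_d$, see \cite{EH1}. Let
$\iota:\bM_{g,1}\to\bM_{g+1}$ be the map that attaches a fixed elliptic curve at
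the marked point.

\begin{lemma}\label{tail}
The class $[R]$ is a multiple of $\iota^*[B]$.
\end{lemma}

\begin{proof}
A tree of rational curves with $g+1$ elliptic tails satisfies the
Brill--Noether theorem \cite[Thm.~1.1]{EH2}, so it does not lie in $B$. Let one
tail vary in a pencil of plane cubics. On this family $\lambda,\delta_0,\delta_1$
have degrees $1,12,-1$ and the other $\delta_i$ have degree $0$, so \eqref{HM}
has degree $0$. Hence the whole family misses $B$, including the members with a
nodal tail. Each boundary divisor of $\bM_{g,1}$ contains a point that $\iota$
sends to one of these curves. Thus $\iota^{-1}(B)$ is a divisor without boundary
components. It is not empty, because \eqref{HM} has non-zero degree on the image
of a fibre of $p$.

Let $(C,x)$ be a general point of a component of $\iota^{-1}(B)$. It depends on
$b-3$ moduli. Take a limit $g^1_d$ on $\iota(C,x)$. Its aspect on the elliptic
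tail has a base point of order at most $d-2$ at $x$, so its aspect on $C$ has a
member containing $2x$. If this pencil had base points, $C$ would be a cover of
$\PP^1$ with at most $b-2$ branch points, and $(C,x)$ would have at most
$(b-5)+1$ moduli. So the pencil is a map of degree $d$ ramified at $x$. It has
$b$ distinct branch points, since otherwise $(C,x)$ would again have at most
$b-4$ moduli. Therefore $(C,x)\in R$, and $R$ is the only component of
$\iota^{-1}(B)$.
\end{proof}

\begin{proposition}\label{pushtau}
We have
$$
\frac{\pi_*\tau}{b!}=\frac N{2k-1}
\Bigl[6(2k^2+9k-2)\lambda-(2k^2+4k-1)\delta_0-3(2k+1)\epsilon\Bigr].
$$
\end{proposition}

\begin{proof}
By the projection formula $\pi_*\tau=p_*(\omega\cdot Z)$, where
$Z=\sum_i\sigma_{i*}[\bH]$. The cycle $Z$ is a multiple of $R$ and has degree
$3g\cdot b!\,N$ on the fibres of $p$. Let $\delta'_i$ be the boundary class on
$\bM_{g,1}$ for which the marked point lies on the component of genus $i$. Under
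$\iota$ the corresponding node separates genus $i+1$ from genus $g-i$, while
the new node contributes $-\omega$ to $\iota^*\delta_1$. So Lemma~\ref{tail} and
\eqref{HM} give
$$
Z=\frac{3\,b!\,N}{2g-2}\Bigl[g\,\omega+(g+4)\lambda-\frac{g+2}6\,\delta_0
-\sum_{i=1}^{g-1}(i+1)(g-i)\,\delta'_i\Bigr],
$$
the factor in front being fixed by the degree on a fibre. We have
$p_*\omega^2=12\lambda-\sum_{j\geq0}\delta_j$, and $\omega$ has degree $2g-2$ on
a fibre and degree $2i-1$ on a tail of genus $i$. Multiply the bracket by
$\omega$ and apply $p_*$. With $h=g-j$, the coefficient of $-\delta_j$ for
$j\geq1$ is
$$
g+(2j-1)(j+1)h+(2h-1)(h+1)j=(2g+2)jh,
$$
and the whole result is
$$
(2g^2+18g-8)\lambda-\frac{g^2+4g-2}3\,\delta_0-(2g+2)\epsilon .
$$
It remains to substitute $g=2k$.
\end{proof}

\section{The Class of $D_2$}
Let $\psi_i$ be the cotangent class of the target at the $i$-th branch point. We
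put
$$
\psi=\sum_{i=1}^b\psi_i,\qquad
F=\sum_{j,m}\Bigl(m-\frac1m\Bigr)E_{j,m},\qquad
G=\sum_{j,m}j(g-j)\,E_{j,m}.
$$

\begin{proposition}\label{relations}
The following relations hold on $\bH$:
\begin{align}
(b-1)\psi&\equiv2(b-2)(E_0+E_2+E_3)+9G,\label{target}\\
\psi&\equiv2\tau+2E_2+\tfrac43E_3,\label{source}\\
12\,\pi^*\lambda&\equiv\tfrac32\psi-3E_2-\tfrac83E_3-F.\label{hodge}
\end{align}
\end{proposition}

\begin{proof}
On $\bM_{0,b}$ one has $(b-1)\psi=\sum_{i=2}^{b/2}i(b-i)T_i$, where $T_i$ is the
sum of the boundary divisors with $i$ points on one side, see
\cite[Lemma~1]{FG}. By Proposition~\ref{list} this pulls back to
\eqref{target}.

Let now $f:X\to P$ be the universal cover and $r_1,\ldots,r_b$ its ramification
sections, which are disjoint. The relative dualizing classes satisfy
$\omega_X=f^*\omega_P+\sum r_i$. Restricting to $r_i$ and using adjunction we
find $r_i^*\omega_X=\psi_i/2$.

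We compare $r_i^*\omega_X$ with $\sigma_i^*\omega$. The dualizing sheaf of the
stable model pulls back to that of $X$ except along rational tails; in
particular the rational bridge of $E_0$ causes no difference. Consider a tail
attached at a node $uy=t_l$, with $u$ the coordinate on the stable model. The
two sheaves are generated by $du$ and $du/u$, whose ratio $u=t_l/y$ vanishes
like $t_l$ along the tail. So each marked ramification point on such a tail
contributes the divisor of $t_l$ to $\psi/2-\tau$. By Proposition~\ref{list} the
total is $2\cdot E_2/2+2\cdot E_3/3$. This is \eqref{source}.

Finally we apply Mumford's formula $12\lambda=\kappa+\delta$
\cite[Thm.~5.10]{M} to the families of nodal curves $X$ and $P$. Here $\kappa$
is the push-forward of the square of the dualizing class, and $\delta$ is the
sum of the divisors of the smoothing parameters. For $P$ it says
$\kappa_P=-\delta_P$. Squaring $\omega_X=f^*\omega_P+\sum r_i$ gives
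$\kappa_X=d\,\kappa_P+2\psi-\psi/2$. The Hodge class of $X$ is $\pi^*\lambda$, so
$$
12\,\pi^*\lambda=\tfrac32\psi-(d\,\delta_P-\delta_X).
$$
A boundary component with indices $m_1,\ldots,m_r$ occurs in
$d\,\delta_P-\delta_X$ with coefficient $\sum_l(m_l-1/m_l)$, because
$\sum_lm_l=d$. This gives \eqref{hodge}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Substituting \eqref{source} in \eqref{hodge} gives
\begin{equation}\label{E3}
\tfrac23E_3\equiv3\tau-12\,\pi^*\lambda-F,
\end{equation}
and substituting it in \eqref{target} gives
$$
2E_2\equiv(b-4)\cdot\tfrac23E_3-2(b-1)\tau+2(b-2)E_0+9G .
$$
We eliminate $E_3$ and use $b=6k$ and \eqref{delta} to obtain
\begin{equation}\label{E2}
E_2\equiv(3k-5)\tau-(3k-2)(12\,\pi^*\lambda+F)+(3k-1)\pi^*\delta_0+\tfrac92G .
\end{equation}
By Proposition~\ref{pushE} and Lemma~\ref{sums} we have
$$
\frac{\pi_*F}{b!}=\frac{3N}{2k-1}\,\epsilon,\qquad
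\frac{\pi_*G}{b!}=\sum_{j=1}^kj(2k-j)\,\alpha(k,j)\,\delta_j .
$$
Now apply $\pi_*/b!$ to \eqref{E2}. By Theorem~\ref{unique} the left side becomes
$[D_2]$. By Proposition~\ref{pushtau} the coefficients on the right side are
\begin{align*}
c_\lambda&=\frac{6N}{2k-1}\bigl[(3k-5)(2k^2+9k-2)-2(3k-2)(2k-1)\bigr],\\
c_0&=-\frac{N}{2k-1}\bigl[(3k-5)(2k^2+4k-1)-(3k-1)(2k-1)\bigr],\\
c_j&=-3N\,\frac{j(2k-j)}{2k-1}\bigl[(3k-5)(2k+1)+(3k-2)\bigr]
+\frac92\,j(2k-j)\,\alpha(k,j).
\end{align*}
The three brackets equal $(6k-1)(k-2)(k+3)$, $2(k-2)(3k^2+4k-1)$ and
$6k^2-4k-7$ respectively, as required.
\end{proof}

\begin{remark}
The proof computes the class of the union of all components of $D_2$ of
codimension one, and does not need to know that there is just one. In fact the
maps of type $(2,2)$ form an irreducible family by \cite[Thm.~1]{Kl}. Since
$c_\lambda\neq0$, it follows that $D_2$ is an irreducible divisor for $k\geq3$.
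\end{remark}

\section{A Check}
Relation \eqref{E3} can be tested against the literature. Applying $\pi_*/b!$ to
it gives
$$
\frac{2}{3\,b!}\,\pi_*E_3=\frac{3N}{2k-1}
\Bigl[(12k^2+46k-8)\lambda-(2k^2+4k-1)\delta_0-2(3k+2)\epsilon\Bigr].
$$
The right side is exactly the class of $D_3$ found by Harris
\cite[p.~466]{H}. The factor on the left is also the expected one, because our
$E_3$ carries the multiplicity $3$, and according to \cite{GK1} its support has
degree $b!/2$ over $D_3$.

\end{document}
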